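\documentclass[aps,prl,reprint,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A pair decimation algorithm inferring the interaction network of Ising models at the rate set by conditional information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a polynomial-time method for finding the interaction network of an Ising model, with guarantees that hold on every graph and at every temperature. To each coupling we associate a visibility $\kappa$. For bounded couplings it equals, up to constant factors, the mutual information of the two spins given all the others. We prove that a coupling is separated from the null ones as soon as the number $M$ of samples exceeds a constant times $(1+\lambda)^2\kappa^{-1}\log(NM)$, where $N$ is the number of spins and $\lambda$ is the largest possible local field. Earlier general guarantees are exponential in $\lambda$. A matching lower bound shows that the dependence on $\lambda$, $\kappa$ and $N$ is optimal. When all non-zero couplings meet this condition, a decimation that takes only the data as input returns the exact topology. On sparse Erd\H{o}s--R\'enyi graphs with couplings $\pm\beta$ it needs $\exp[(2\beta+o(1))\log N/\log\log N]$ samples, and in a random field no algorithm achieves a smaller exponent.
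\end{abstract}

\maketitle

Recordings of neurons and alignments of protein sequences are commonly analysed by fitting a pairwise model and reading its couplings as a network of direct interactions \cite{Schneidman,Weigt,Nguyen}. For binary variables this is the inverse Ising problem, which goes back to the Boltzmann machine \cite{Ackley}. Data are usually scarce, so one wants to know how many samples it takes before a coupling can be told from zero, and whether a fast algorithm can do with that many.

Since the likelihood is intractable, the usual tool is the pseudo-likelihood method (PLM) \cite{Besag}, with an $\ell_1$ penalty and a threshold on the inferred couplings \cite{Ravikumar,Aurell}. Decelle and Ricci-Tersenghi \cite{DRT} removed both choices. They delete the smallest couplings progressively and stop at the maximum of a tilted pseudo-likelihood. In their simulations this automatic procedure outperforms the penalized PLM, but no bound on the number of samples accompanies it.

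In this Letter we first recall the known guarantees and define the visibility of a coupling. We then construct a score for each pair of spins and prove error bounds for it. Next we use the scores in a decimation whose stopping rule is provably correct. We end with a matching lower bound, a comparison with earlier methods, and the sharp sample exponent on random graphs.

We consider $N\ge2$ spins $s_i=\pm1$ with measure
\begin{equation*}
P(\underline s)=Z^{-1}\exp\Big(\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i\Big),
\end{equation*}
where the inverse temperature is absorbed in the parameters. The data are $M\ge2$ independent configurations $\underline s^{(1)},\dots,\underline s^{(M)}$. The \emph{width} of site $i$ is $\lambda_i=|h_i|+\sum_j|J_{ij}|$, and that of the model is $\lambda=\max_i\lambda_i$.

Efficient recovery of arbitrary graphs of bounded degree was first proved by Bresler \cite{Bresler}. Let $\bar\lambda\ge\lambda$ be the largest coupling times the largest degree plus the largest field, and let $J_{\min}$ be the weakest non-zero coupling. Up to powers of the degree, the thresholded PLM succeeds with $e^{8\bar\lambda}J_{\min}^{-2}\log N$ samples and interaction screening with $e^{6\bar\lambda}J_{\min}^{-2}\log N$ \cite{Vuffray,Lokhov}. Without a bound on the degree, $e^{O(\lambda)}J_{\min}^{-4}\log N$ samples suffice \cite{KM,Wu}. The guarantees for $\ell_0$-constrained methods are also exponential in the width \cite{Dedieu,Slide}. Some models do require exponentially many samples \cite{SW}, but a large width alone does not make a model hard. Gaitonde and Mossel \cite{GM} and Chandrasekaran and Klivans \cite{CK} avoid this cost when the local fields are small in most configurations. We want a bound that needs no such hypothesis and depends on the information that each coupling actually carries.

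Given the other spins, the pair $(s_i,s_j)=(a,b)$ has law
\begin{equation}
p(a,b)\propto\exp(J_{ij}ab+au+bv),\label{eq:pair}
\end{equation}
with $u=h_i+\sum_{l\ne i,j}J_{il}s_l$ and $v=h_j+\sum_{l\ne i,j}J_{jl}s_l$. Averaging over the other spins under $P$, we define
\begin{equation}
\pi_{ij}=\Big\langle\min_{a,b}p(a,b)\Big\rangle,\qquad
\kappa_{ij}=\pi_{ij}\tanh^2J_{ij},
\end{equation}
and call $\kappa_{ij}$ the \emph{visibility} of the coupling. It is tied to the mutual information $I_{ij}$ of $s_i$ and $s_j$ conditional on all other spins.

\begin{lemma}\label{lem:info}
$\frac14\kappa_{ij}\le I_{ij}\le16\cosh^4(J_{ij})\,\kappa_{ij}$.
\end{lemma}

\begin{proof}
Fix the other spins and write $J=J_{ij}$. Let $q$ be the product of the two marginals of $p$, and let $y=\log(p/q)$. Then $I_{ij}$ is the average of
\begin{equation*}
D(p\|q)=\sum_{a,b}p\,(y-1+e^{-y}).
\end{equation*}
We have $y-1+e^{-y}\ge|y|-1+e^{-|y|}\ge\frac14\tanh^2y$, the second inequality by comparing derivatives. Since $\sum_{a,b}ab\,y(a,b)=4J$, some state has $|y|\ge|J|$. This gives the lower bound.

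For the upper bound put $X=p(+,+)p(-,-)$ and $Y=p(+,-)p(-,+)$, so that $X/Y=e^{4J}$. The divergence $D(p\|q)$ is at most $\chi^2(p\|q)=(X-Y)^2/\Pi$, where $\Pi$ is the product of the four marginal probabilities. Expanding this product gives $\Pi=(X-Y)^2+XY\sum_{a,b}1/p(a,b)$. Hence $D(p\|q)\le4\sinh^2(2J)\min p$, and $4\sinh^2(2J)=16\cosh^4J\tanh^2J$.
\end{proof}

One may therefore hope to detect a coupling with about $1/I_{ij}$ samples. The usual analysis of the PLM under a width constraint does not give this. It controls the pseudo-likelihood of a site to within $O(\lambda\sqrt{\log N/M})$ \cite{Wu}, and this error falls below $I_{ij}$ only for $M\sim\lambda^2I_{ij}^{-2}\log N$.

The stopping rule of Ref.~\cite{DRT} does not give it either. Take $N/2\ge2$ disjoint dimers in zero field, one with coupling $\alpha>0$ and the others with coupling $1$. Let $M=\infty$ and decimate one coupling at a time. A dimer adds $2f(J)$ to the pseudo-likelihood, where $f(J)=J\tanh J-\log\cosh J\le J^2/2$. The tilt charges every coupling the mean gain per pair, which is at least $2(N-2)f(1)/[N(N-1)]>0.4/N$. If $\alpha^2<0.4/N$, the tilted function rises as the null couplings are deleted and rises again when $\alpha$ is deleted. That coupling is thus lost even with infinite data.

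Our method treats the two spins of a pair together. It weights each sample by the inverse of a trial Boltzmann factor for the pair, normalized over the four states, and it learns the trial fields in one pass through the data.

Fix a pair $i,j$. Let $x^{(k)}\in\{\pm1\}^{N-1}$ consist of the constant $1$ and the spins of sample $k$ other than $i,j$. Put $\phi_k(a,b)=(ax^{(k)},bx^{(k)})$. In Eq.~\eqref{eq:pair} we then have $au+bv=\theta\cdot\phi_k(a,b)$, for an unknown vector $\theta$ with $\|\theta\|_1\le\lambda_i+\lambda_j$. Set
\begin{equation*}
m=\lceil\log_2M\rceil,\qquad L=3\log(2NM).
\end{equation*}
Fix also a trial coupling $K$, an integer with $|K|\le m$. For each component $l$ of $\phi$ and each step $\eta\in\{\pm2^{-1},\dots,\pm2^{-m}\}$ we keep a positive number $W_{l,\eta}$. All of them start at $W_0=1/[4m(N-1)]$, so their initial sum is $1$. For $k=1,\dots,M$ we compute
\begin{align}
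\theta^{(k)}_l&=\sum_\eta\eta\,W^{(k-1)}_{l,\eta},\label{eq:theta}\\
w_k(a,b)&=\frac{e^{-Kab-\theta^{(k)}\cdot\phi_k(a,b)}}
{\sum_{a',b'}e^{-Ka'b'-\theta^{(k)}\cdot\phi_k(a',b')}},\label{eq:w}\\
W^{(k)}_{l,\eta}&=W^{(k-1)}_{l,\eta}\,(1+\eta\,w_k\phi_{k,l}).\label{eq:W}
\end{align}
When written without arguments, $w_k$ and $\phi_k$ are evaluated at the observed state $(s_i^{(k)},s_j^{(k)})$. The pass returns
\begin{equation*}
S_K=\sum_kw_k,\qquad T_K=\sum_kw_k\,s_i^{(k)}s_j^{(k)}.
\end{equation*}
We run it afresh for each $K$ and let $K^*$ minimize $|T_K/S_K|$. The score and the inferred coupling are
\begin{equation}
z_{ij}=\frac{|T_0|}{\sqrt{S_0L}+L},\qquad
J^*_{ij}=K^*+\artanh\frac{T_{K^*}}{S_{K^*}},
\end{equation}
with $\artanh(\pm1)=\pm\infty$. Treating all pairs takes $O(MN^3\log^2M)$ operations on real numbers.

At $K=0$ the weight $w_k$ is the product of the probabilities that the two trial single-site laws give to the values that were \emph{not} observed. The update thus follows the pseudo-likelihood gradient of each site, multiplied by the residual of the other site. This concentrates the fit on the samples in which both spins fluctuate.

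The ingredients have precedents. Inverse Boltzmann factors are the basis of interaction screening \cite{Vuffray}. Products of two residuals appear in doubly robust estimates of odds ratios and in tests of conditional independence \cite{TRR,Shah}. Equations \eqref{eq:theta} and \eqref{eq:W}, and Lemma~\ref{lem:regret} below, are an instance of parameter-free online learning \cite{Prod,Squint,Orabona}. Online learning was applied to Ising models in Ref.~\cite{KM} and to confidence sets in Ref.~\cite{Abbasi}. What we add is the use of one normalized pair weight both to train the fields and to measure the coupling. The error from the unknown fields then scales with $\sqrt{S_K}$, which at low temperature can be far below $\sqrt M$.

\begin{theorem}\label{thm:score}
Let $\Lambda_{ij}=1+\lambda_i+\lambda_j$. For every Ising model, with probability at least $1-1/(NM)$, the following hold for all pairs.

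(a) If $J_{ij}=0$, then $z_{ij}\le3\Lambda_{ij}$.

(b) In all cases $z_{ij}\ge\frac14\sqrt{M\kappa_{ij}/L}-3\Lambda_{ij}$.

(c) If $\epsilon_{ij}\equiv12\Lambda_{ij}\sqrt{L/(M\pi_{ij})}$ is at most $1/10$, then $|J^*_{ij}-J_{ij}|\le2\epsilon_{ij}$.
\end{theorem}

In particular, suppose that $\lambda$ is a known bound on the width, and keep the pairs with $z_{ij}>3(1+2\lambda)$. This rule keeps no null coupling, whatever $M$ is, and it keeps every coupling for which
\begin{equation}
M>576\,(1+2\lambda)^2L/\kappa_{ij}.\label{eq:rate}
\end{equation}
The other couplings may be dense, and they may be too weak to detect.

The proof uses two lemmas. Fix the pair and $K$, drop the subscript $K$, and define $t=\tanh(J_{ij}-K)$ and
\begin{equation*}
\xi_k=(\theta-\theta^{(k)})\cdot\phi_k,\qquad R=\sum_kw_k\xi_k .
\end{equation*}
The first lemma bounds $R$ for every data set. The second shows that $R$ controls the bias of $T$, however wrong the trial fields may be.

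\begin{lemma}\label{lem:regret}
If $\|\theta\|_1\le M$, then for every positive step $\eta$,
\begin{equation*}
R\le1+\|\theta\|_1(\eta S+L/\eta).
\end{equation*}
\end{lemma}

\begin{proof}
Summing the increments in Eq.~\eqref{eq:W} gives $\sum_kw_k\theta^{(k)}\cdot\phi_k=\sum_{l,\eta'}W^{(M)}_{l,\eta'}-1$. Put $G_l=\sum_kw_k\phi_{k,l}$. For $\theta_l\ne0$ let $W_l$ be the final value of $W_{l,\eta'}$ with $\eta'=\eta\sgn\theta_l$. All the $W$ are positive, so
\begin{equation*}
R\le1+\sum_{l:\,\theta_l\ne0}(\theta_lG_l-W_l).
\end{equation*}
We have $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, and $w_k^2\le w_k$. Hence $\log(W_l/W_0)\ge\eta G_l\sgn\theta_l-\eta^2S$. With $c_l=|\theta_l|/\eta$ this gives
\begin{align*}
\theta_lG_l-W_l&\le|\theta_l|\eta S+c_l\log(W_l/W_0)-W_l\\
&\le|\theta_l|\eta S+c_l\log(c_l/W_0),
\end{align*}
because $\log(W_l/c_l)\le W_l/c_l$. Finally $c_l\le2M^2$ and $1/W_0\le4MN$, so $\log(c_l/W_0)\le L$.
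\end{proof}

\begin{lemma}\label{lem:mart}
For every $\eta\in[-1,1]$,
\begin{equation*}
\E\exp\big[\eta(T-tS)-|\eta|R-\eta^2S/2\big]\le1 .
\end{equation*}
\end{lemma}

\begin{proof}
The exponent is $\sum_kw_ky_k$, where
\begin{equation*}
y_k=\eta\,(s_i^{(k)}s_j^{(k)}-t)-|\eta|\xi_k-\eta^2/2 .
\end{equation*}
Let $\E_k$ be the expectation given the first $k-1$ samples and $x^{(k)}$. It suffices to prove $\E_ke^{w_ky_k}\le1$ for each $k$. Since $0<w_k<1$, convexity gives
\begin{equation*}
\E_ke^{w_ky_k}\le1+\E_k[w_k(e^{y_k}-1)].
\end{equation*}
We must therefore show that $\tilde\E e^{y_k}\le1$, where $\tilde\E$ refers to the law proportional to $p(a,b)w_k(a,b)$.

By Eqs.~\eqref{eq:pair} and \eqref{eq:w} this law is proportional to $e^{Dab+\xi_k}$, with $D=J_{ij}-K$. Here $\xi_k=au'+bv'$, and the numbers $u',v'$ are fixed by the conditioning. Sum first over the two states with $ab=\sigma$, and put $r_\sigma=u'+\sigma v'$. This yields
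\begin{equation*}
e^{\eta^2/2}\,\tilde\E e^{y_k}=
\frac{\sum_{\sigma=\pm1}e^{D\sigma+\eta(\sigma-t)}\cosh[(1-|\eta|)r_\sigma]}
{\sum_{\sigma=\pm1}e^{D\sigma}\cosh r_\sigma}.
\end{equation*}
Split each $\cosh$ as $1+(\cosh-1)$. For the first parts, $t=\tanh D$ and $(\log\cosh)''\le1$ give
\begin{equation*}
\sum_\sigma e^{D\sigma+\eta(\sigma-t)}\le e^{\eta^2/2}\sum_\sigma e^{D\sigma}.
\end{equation*}
For the second parts, the power series of $\cosh$ gives
\begin{multline*}
e^{\eta(\sigma-t)}\big(\cosh[(1-|\eta|)r_\sigma]-1\big)\\
\le e^{2|\eta|}(1-|\eta|)^2(\cosh r_\sigma-1)\le\cosh r_\sigma-1 .
\end{multline*}
The numerator is thus at most $e^{\eta^2/2}$ times the denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
By Lemma~\ref{lem:mart} and Markov's inequality, for each signed step $\eta$ the bound
\begin{equation}
\eta(T-tS)\le|\eta|R+\eta^2S/2+L\label{eq:ev1}
\end{equation}
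fails with probability at most $e^{-L}$.

The four weights \eqref{eq:w} sum to one, so $\E_kw_k\ge\min_{a,b}p(a,b)$. Given the earlier samples only, $w_k$ therefore has mean at least $\pi_{ij}$. From $e^{-w}\le1-w/2$ on $[0,1]$ we get $\E e^{-S}\le e^{-M\pi_{ij}/2}$. Hence
\begin{equation}
S\ge M\pi_{ij}/2-L\label{eq:ev2}
\end{equation}
also fails with probability at most $e^{-L}$. Over all pairs, all $K$ and all $\eta$, there are at most $N^2(2m+1)^2/2\le2N^2M^2$ such events. We assume that all the bounds hold, which fails with probability at most $1/(4NM)$.

We claim that
\begin{equation}
|T-tS|\le3\Lambda_{ij}\big(\sqrt{SL}+L\big).\label{eq:main}
\end{equation}
If $\|\theta\|_1>M$, this follows from $|T-tS|\le2M$. Otherwise Lemma~\ref{lem:regret} and Eq.~\eqref{eq:ev1}, used with both signs, give
\begin{equation*}
|T-tS|\le1+\Lambda_{ij}(\eta S+L/\eta)
\end{equation*}
for every positive step. Take the largest step not exceeding $\sqrt{L/S}$, which exists because $S\le M$. If $\sqrt{L/S}\le1/2$, then $\eta S+L/\eta\le3\sqrt{SL}$. If not, then $\eta=1/2$ and $\eta S+L/\eta\le\sqrt{SL}+2L$. In both cases Eq.~\eqref{eq:main} follows. With $K=0$ and $t=0$ it is statement (a).

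Statement (b) is trivial if $M\pi_{ij}<4L$, since its right side is then negative. Otherwise Eq.~\eqref{eq:ev2} gives $S\ge M\pi_{ij}/4\ge L$, so that
\begin{equation}
\frac{S}{\sqrt{SL}+L}\ge\frac12\sqrt{\frac SL}\ge\frac14\sqrt{\frac{M\pi_{ij}}{L}}.\label{eq:ratio}
\end{equation}
Combining this with Eq.~\eqref{eq:main} at $K=0$ proves (b).

Under the hypothesis of (c) we again have $M\pi_{ij}\ge4L$. Equations \eqref{eq:main} and \eqref{eq:ratio} then give
\begin{equation*}
|T_K/S_K-\tanh(J_{ij}-K)|\le\epsilon_{ij}
\end{equation*}
for every $K$. In the notation of Lemma~\ref{lem:info}, $\min p\le\sqrt{\min(X,Y)}\le e^{-2|J_{ij}|}$. Since $M\pi_{ij}\ge1$, it follows that $|J_{ij}|\le\frac12\log M\le m$. Some allowed $K$ thus lies within $1/2$ of $J_{ij}$, and
\begin{equation*}
|T_{K^*}/S_{K^*}|\le\tanh\tfrac12+\tfrac1{10}<0.563 .
\end{equation*}
Both this ratio and $\tanh(J_{ij}-K^*)$ lie in $[-\frac23,\frac23]$, where the slope of $\artanh$ is below $2$. This proves (c).
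\end{proof}

The scores are computed without knowing $\lambda$, but the threshold $3(1+2\lambda)$ depends on it. We remove this last input by decimation, as in Ref.~\cite{DRT}. We delete couplings in the order of their scores, and we let the surviving network estimate its own width.

Let $f_i$ be the frequency in the data of the rarer value of $s_i$. Call the spin \emph{active} if $Mf_i\ge2L$. For a set $\mathcal E$ of pairs of active spins define
\begin{equation}
\lambda^*(\mathcal E)=\max_{i\ \mathrm{active}}\Big[\frac12\log\frac4{f_i}+3\!\!\sum_{j:\,ij\in\mathcal E}\!\!|J^*_{ij}|\Big].
\end{equation}
The decimation starts with all pairs of active spins in $\mathcal E$. While $\mathcal E$ is non-empty and its lowest score is at most $3[1+2\lambda^*(\mathcal E)]$, it deletes a pair with that score. It then returns $\mathcal E$.

\begin{theorem}\label{thm:dec}
Suppose that every non-zero coupling satisfies
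\begin{equation}
M\ge120^2(1+2\lambda)^2L/\kappa_{ij}.\label{eq:dec}
\end{equation}
Then, with probability at least $1-1/(NM)$, the decimation returns exactly the set $\mathcal E_1$ of non-zero couplings.
\end{theorem}

\begin{proof}
Let $p_i$ be the probability of the less likely value of $s_i$. A binomial count $n$ of mean $\bar n$ has $\E e^{-n}\le e^{-\bar n/2}$ and $\E e^{n}\le e^{2\bar n}$. We apply Markov's inequality to both values of each spin. Except with probability $4Ne^{-L}\le1/(4NM)$,
\begin{equation}
Mp_i/2-L\le Mf_i\le2Mp_i+L\quad\text{for all }i.\label{eq:freq}
\end{equation}
We assume this together with Eqs.~\eqref{eq:ev1} and \eqref{eq:ev2}, so that (a)--(c) hold.

If $ij\in\mathcal E_1$, then $Mp_i\ge M\pi_{ij}\ge6L$, and $i$ is active by Eq.~\eqref{eq:freq}. The initial set therefore contains $\mathcal E_1$. For such a pair Eq.~\eqref{eq:dec} gives $\epsilon_{ij}\le|\tanh J_{ij}|/10$, and Theorem~\ref{thm:score} yields
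\begin{equation}
|J^*_{ij}-J_{ij}|\le|J_{ij}|/5,\qquad z_{ij}\ge27(1+2\lambda).\label{eq:true}
\end{equation}
Null pairs have $z_{ij}\le3(1+2\lambda)$, so all of them rank below all the true ones.

It remains to locate the stopping point. Bounding the field on $s_i$ from both sides gives
\begin{equation*}
\tfrac12e^{-2\lambda_i}\le p_i\le e^{-2|h_i|+2\sum_j|J_{ij}|}.
\end{equation*}
For an active spin Eq.~\eqref{eq:freq} gives $f_i/4\le p_i\le3f_i$. Therefore
\begin{equation}
|h_i|-\sum_j|J_{ij}|\le\frac12\log\frac4{f_i}\le\lambda_i+2.\label{eq:field}
\end{equation}
Suppose that $\mathcal E$ strictly contains $\mathcal E_1$. By Eqs.~\eqref{eq:true} and \eqref{eq:field}, $\lambda^*(\mathcal E)\ge\lambda_i$ for every active $i$. The lowest score belongs to a null pair, and by (a) it is at most $3[1+2\lambda^*(\mathcal E)]$. That pair is deleted, and the process continues until $\mathcal E=\mathcal E_1$. At that point the same two equations give $\lambda^*\le5\lambda+2$. The threshold is then at most $15(1+2\lambda)$, below every remaining score, and the decimation stops.
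\end{proof}

We now show that Eq.~\eqref{eq:rate} cannot be improved by any method, fast or slow. The obstruction is that many weak paths between two spins can imitate a direct coupling. This mechanism is known from Gaussian graphical models and linear regression \cite{Ren,Cai}. We add a third spin that freezes the pair in most samples. The bound then covers couplings that are hard to see because of freezing, as well as those that are weak.

\begin{theorem}\label{thm:low}
Let $\lambda\ge1$, $0<\alpha\le1/8$ and $e^{-\lambda}\le\mu\le1$, all possibly depending on $N$, with $\lambda^2/\alpha\le N^{1/3}$. There is an Ising model $Q$ of width at most $\lambda$, with $\alpha/2\le J_{12}\le\alpha$ and $\pi_{12}\ge\mu/22$, that has the following property. Suppose that
\begin{equation*}
M\le10^{-5}\lambda^2\log N/(\mu\alpha^2),
\end{equation*}
and that an algorithm keeps the pair $12$ with probability at least $2/3$ under $Q$. Then, as $N\to\infty$, it keeps that pair with probability at least $2/3-o(1)$ in some model of width at most $\lambda$ with $J_{12}=0$.
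\end{theorem}

\begin{proof}
Put $g=\frac14\log(1/\mu)$, $d=\lfloor\lambda^2/(4\alpha)\rfloor\ge2$ and $\gamma=\sqrt{\alpha/d}$. Then $g\le\lambda/4$, $d\gamma\le\lambda/2$, $\gamma\le1/4$ and $\gamma^2\le8\alpha^2/\lambda^2$. Write $\zeta=\gamma(s_1+s_2-2)$. For a set $A\subset\{4,\dots,N\}$ of size $d$, let
\begin{equation*}
P_A(\underline s)\propto\exp\Big[g(1-s_3)(s_1+s_2)+\zeta\sum_{l\in A}s_l\Big].
\end{equation*}
This model has $J_{12}=0$, and its width is at most $\max(2g+d\gamma,4\gamma)\le\lambda$. Summing over the spins in $A$ produces the factor $\cosh^d\zeta$. Accordingly we define
\begin{equation*}
Q(\underline s)\propto e^{g(1-s_3)(s_1+s_2)}\cosh^d\zeta .
\end{equation*}
The last factor lies in $[1,e]$. It is proportional to $\exp[J_{12}s_1s_2-h(s_1+s_2)]$, with
\begin{align*}
J_{12}&=\tfrac d4\log(1+\tanh^22\gamma)\in[\alpha/2,\alpha],\\
h&=\tfrac d4\log\cosh4\gamma\in[0,2\alpha].
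\end{align*}
So $Q$ is an Ising model of width at most $2g+3\alpha\le\lambda$.

Apart from that factor, the four states of $(s_1,s_2)$ have relative weights $1,\mu,\mu,\mu^2$ when $s_3=-1$, the first being $(+,+)$. Each has weight $\mu$ when $s_3=1$. Hence $\pi_{12}\ge\mu/(8e)\ge\mu/22$ and $Q(\zeta\ne0)\le6e\mu\le17\mu$.

The likelihood ratio is $P_A/Q=\prod_{l\in A}(1+s_l\tanh\zeta)$. For two sets with $r=|A\cap A'|$,
\begin{align*}
\E_Q\frac{P_AP_{A'}}{Q^2}&=\E_Q(1+\tanh^2\zeta)^r\\
&\le1+17\mu\,(e^{16\gamma^2r}-1)\le e^{1088\mu\gamma^2r}.
\end{align*}
Here we used $16\gamma^2r\le2$ and $e^y-1\le4y$ on $[0,2]$. By the bound on $M$, the $M$th power of this expression is at most $N^{r/10}$.

Draw $A$ and $A'$ independently and uniformly, and put $n=N-3$. Any $j$ given elements of $A$ all lie in $A'$ with probability at most $(d/n)^j$. Expanding $N^{r/10}$ over the subsets of $A\cap A'$ gives
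\begin{equation*}
\E N^{r/10}\le(1+dN^{1/10}/n)^d\le e^{d^2N^{1/10}/n}\to1,
\end{equation*}
because $d\le N^{1/3}$. The $\chi^2$ divergence of the mixture $\E_AP_A^{\otimes M}$ from $Q^{\otimes M}$ therefore tends to zero, and so does their total variation distance. The algorithm keeps the pair with probability at least $2/3-o(1)$ under the mixture, and hence under some $P_A$.
\end{proof}

Theorems \ref{thm:score} and \ref{thm:low} determine the cost of the following task. In every model of width at most $\lambda$, with probability at least $2/3$, one must keep all couplings of visibility at least $\kappa$ and no null coupling. The model $Q$ has $\kappa_{12}\ge\mu\alpha^2/100$, so we may take $\mu=1$ and $\alpha=10\sqrt\kappa$. For $\lambda\ge1$, $\kappa\le1/6400$, $\lambda^2/\kappa\le N^{1/3}$ and large $N$, the necessary and sufficient number of samples is
\begin{equation}
M=\Theta\!\left(\frac{\lambda^2\log N}{\kappa}\right),
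\end{equation}
with absolute constants. With $\mu=1$ the construction has all $|J_{ij}|\le1/4$. By Lemma~\ref{lem:info}, the same rate therefore holds with the conditional information in place of $\kappa$ for models with, say, $|J_{ij}|\le1$, whatever their degrees.

These bounds can be compared directly with the earlier ones. Equation \eqref{eq:pair} always gives
\begin{equation}
\pi_{ij}\ge\tfrac14e^{-2(\lambda_i+\lambda_j)}.\label{eq:worst}
\end{equation}
Even with this crude estimate, the exponential factor in Theorem~\ref{thm:dec} is at most $e^{4\lambda}$. This is below the factors of Refs.~\cite{Vuffray,Lokhov} and equals that of the exhaustive search in Ref.~\cite{SW}.

The gain is larger when the local fields are typically far from their maximum. Consider zero-field models in which the rows of $J$ have bounded Euclidean norm and the covariance matrix has bounded operator norm. For them Ref.~\cite{GM} obtains all couplings to accuracy $\epsilon$ from $N/\epsilon^4$ samples, up to logarithms. By Chebyshev's inequality, $|u|$ and $|v|$ are both bounded by a constant with probability at least $1/2$, so $\pi_{ij}$ is bounded below. Since $\lambda=O(\sqrt N)$, Theorem~\ref{thm:score}(c) lowers the count to $N/\epsilon^2$, again up to logarithms.

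We finally turn to sparse random graphs, one of the test cases of Ref.~\cite{DRT}. Their largest degree is $(1+o(1))\Delta$, where $\Delta=\log N/\log\log N$, so the width diverges with $N$.

\begin{theorem}\label{thm:er}
Fix $c,\beta,\varepsilon>0$. Let each pair be an edge independently with probability $c/N$. Let the couplings on the edges be i.i.d.\ with values $\pm\beta$, where $+\beta$ has a fixed positive probability. Let the fields be i.i.d.\ centred Gaussians of fixed variance $\sigma^2\ge0$. As $N\to\infty$:

(a) If $M\ge e^{(2\beta+\varepsilon)\Delta}$, the decimation returns the graph with probability tending to one.

(b) If $\sigma>0$ and $M\le e^{(2\beta-\varepsilon)\Delta}$, every algorithm returns it with probability tending to zero.
\end{theorem}

\begin{proof}
(a) The expected number of edges that touch at least $r$ other edges is at most $(cN/2)(2ec/r)^r$. This tends to zero for $r=\lceil(1+\delta)\Delta\rceil$ and any fixed $\delta>0$. Also $\max_i|h_i|=O(\sqrt{\log N})=o(\Delta)$ with probability tending to one. Hence $\lambda=O(\Delta)$, and $\lambda_i+\lambda_j\le(\beta+o(1))\Delta$ on every edge. By Eq.~\eqref{eq:worst}, all edges have $\kappa_{ij}\ge e^{-(2\beta+o(1))\Delta}$. The ratio $M/L$ increases with $M$, so it is at least $e^{(2\beta+\varepsilon-o(1))\Delta}$. Thus Eq.~\eqref{eq:dec} holds and Theorem~\ref{thm:dec} applies.

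(b) Choose $\delta\in(0,1)$ with $2\beta(1-\delta)^2>2\beta-\varepsilon$. The function $F(y)=\artanh(\tanh\beta\tanh y)$ increases to $\beta$, so we can fix an integer $\ell$ with $F(\ell F(1))\ge(1-\delta)\beta$. Consider the tree whose root has $r=\lfloor(1-\delta)\Delta\rfloor$ children, each carrying $\ell$ leaves. It has $\nu=1+r+r\ell$ vertices and, for large $N$, exactly $r!\,(\ell!)^r$ automorphisms.

Let $C$ count the connected components that are copies of this tree with all couplings $+\beta$ and all fields at least $1$. Isolation and the conditions on couplings and fields have probability $e^{-O(r)}$, so
\begin{equation*}
\E C=\frac{N!}{(N-\nu)!}\,\frac{(c/N)^{\nu-1}}{r!\,(\ell!)^r}\,e^{-O(r)}=N^{\delta+o(1)}.
\end{equation*}
Distinct components are disjoint, and their defining events share only the absence of the $\nu^2$ edges between them. Therefore
\begin{equation*}
\E\,C(C-1)\le(1-c/N)^{-\nu^2}(\E C)^2=(1+o(1))(\E C)^2 .
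\end{equation*}
By Chebyshev's inequality, $C\to\infty$ in probability.

In such a component, sum over the leaves and then over the children. This leaves on the root an effective field of at least $rF(\ell F(1))\ge(1-\delta)\beta r$. The root takes the value $-1$ somewhere in the data with probability at most $Me^{-2(1-\delta)\beta r}\to0$. Fix an integer $n$, and let $U$ be the set of spins equal to $+1$ in all samples. With probability tending to one, $U$ contains at least $n$ roots.

The joint law of graph and data is invariant under relabelling the spins, and permutations of $U$ leave the data unchanged. Given the data, all graphs in one orbit of these permutations are thus equally likely. The $n$ roots have disjoint non-empty neighbourhoods, so the orbit of the true graph has at least $n!$ elements. Any algorithm therefore succeeds with probability at most $1/n!+o(1)$, and $n$ is arbitrary.
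\end{proof}

Here $\lambda=(\beta+o(1))\Delta$, so the threshold is $e^{(2+o(1))\lambda}$. On the exponential scale this is the cube root of the guarantee for interaction screening and the square root of the one for exhaustive search. The lower bound uses the field. In zero field and at high temperature, methods based on the decay of correlations need far fewer samples \cite{Anandkumar}.

To summarize, the number of samples needed to select a coupling is inversely proportional to its visibility and only quadratic in the width. A polynomial-time algorithm attains this rate, and it needs no tuning when all the couplings are visible. The optimality refers to the class of models with given $\lambda$ and $\kappa$, and particular models can be easier. The lower bound uses couplings too weak to be detected, so we do not know whether the factor $\lambda^2$ is needed under the stronger hypothesis of Theorem~\ref{thm:dec}. For very strong individual couplings, Lemma~\ref{lem:info} leaves a factor of order $e^{4|J_{ij}|}$ between visibility and information. The cost per sample is about $N$ times that of a gradient step of the PLM. We have not optimized the constants or run simulations, and the performance on systems as small as those of Ref.~\cite{DRT} remains to be tested.

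\end{document}
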